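# A short proof of linear area growth for the Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Lai and Zhang proved that if $u$ is bounded above and solves $\Delta u+Ke^{2u}=0$ in the plane, with $K$ measurable and $0<\lambda\le K\le\Lambda$, then $\int_{B_R}e^{2u}=O(R^{2-\epsilon})$ for some $\epsilon>0$. They conjectured that one can take $\epsilon=1$. We give a half-page proof of their theorem with this optimal exponent and an explicit constant. The proof touches the graph of $u$ with a cone and applies Harnack's inequality to one harmonic function in one disc.

## 1. Introduction

Consider the equation
$$
\Delta u+Ke^{2u}=0\qquad\text{in }\mathbb R^2, \tag{1}
$$
which says that the metric $e^{2u}|dx|^2$ has Gauss curvature $K$. Solutions are locally integrable functions that satisfy (1) in the sense of distributions. We write $B_R(p)$ for the open disc of radius $R$ centred at $p$, and $B_R=B_R(0)$.

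### Previous results

For $K\equiv1$, Eremenko, Gui, Li and Xu [7] used Nevanlinna theory to classify the solutions that are bounded above.

For variable $K$, the best result we know is the main theorem of Cai, Lai and Zhang [4, Theorems 1.2 and 2.1]. It states that if $K$ is measurable, $0<\lambda\le K\le\Lambda$ and $u\le M$, then
$$
\int_{B_R(p)}e^{2u}\,dx\le CR^{2-\epsilon}\qquad(p\in\mathbb R^2,\ R\ge1), \tag{2}
$$
where $C$ and $\epsilon>0$ depend only on $M,\lambda,\Lambda$. (Their uniform version is stated for squares, which is equivalent.) Their proof, the only one we know, combines a multiscale "self-similar" Harnack inequality, a quantitative maximum principle, and an induction over grids of squares. From (2) they deduce $|\nabla u|=O(|x|^{1-\epsilon^2/2})$. They conjecture that the best exponent is $\epsilon=1$.

### The result

**Theorem 1.** *Let $\Lambda>0$, let $K$ be measurable with $0\le K\le\Lambda$, and let $u\le M$ solve (1). Then*
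$$
|\nabla u|\le \tfrac{13}{2}\sqrt\Lambda\,e^{M}\qquad\text{in }\mathbb R^2, \tag{3}
$$
*and for every $p\in\mathbb R^2$ and $R>0$,*
$$
\int_{B_R(p)}Ke^{2u}\,dx\le 13\pi\sqrt\Lambda\,e^{M}R. \tag{4}
$$
*In particular, if $K\ge\lambda>0$, then (2) holds with $\epsilon=1$ and $C=13\pi\sqrt\Lambda\,e^M/\lambda$.*

Both (3) and (4) are optimal up to the numerical factor. Indeed, let $K\equiv\Lambda$ and $a=\sqrt\Lambda\,e^M$. Then $u=M-\log\cosh(ax_1)$ solves (1), $\sup|\nabla u|=a$, and $\int_{B_R}Ke^{2u}\sim4aR$ as $R\to\infty$.

What is new is the proof, which needs no induction, iteration or compactness, together with the conjectured exponent $\epsilon=1$ and the bound (3) for measurable $K$. The whole proof is in Section 2, and it uses nothing from [4]. Sections 3 and 4 contain an extension and two applications.

### Related ideas

We reverse the order of [4]: we bound the gradient first and then integrate. The argument has two antecedents.

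- Eremenko [6] and Barrett and Eremenko [1, Lemma 1 and Proposition 2], in generalizing a theorem of Clunie and Hayman [5], take the largest disc on which a harmonic function is positive and use Harnack's inequality near the touching point.
- The same device gives the uniform Lipschitz estimate for nonnegative solutions of $\Delta v=\beta(v)$ with $\beta$ compactly supported. See Berestycki, Caffarelli and Nirenberg [2], and [3, Theorem 1.2].

In our problem there need be no region where the solution is harmonic. We therefore replace the largest disc by the largest cone under the graph of $M-u$. No result from these papers is used.

## 2. Proof of Theorem 1

### Classical facts

A function with bounded Laplacian is locally the sum of a harmonic function and the Newtonian potential of a bounded function. It is therefore $C^1$, and the potential may be differentiated once under the integral sign [8, Lemma 4.1]. This applies to $u$, because $|\Delta u|\le\Lambda e^{2M}$.

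Besides the maximum principle, we use two facts about a disc.

**Harnack's inequality.** If $h\ge0$ is harmonic in $B_r$, then
$$
h(x)\ge\frac{r-|x|}{r+|x|}\,h(0),\qquad\text{and hence, letting }x\to0,\qquad|\nabla h(0)|\le\frac{2h(0)}{r}. \tag{H}
$$

**Green's formula.** Let $v$ have bounded Laplacian near $\overline{B_r}$, and let $h$ be the harmonic function in $B_r$ with $h=v$ on $\partial B_r$. Then $h(x)-v(x)=\int_{B_r}G(x,y)\Delta v(y)\,dy$, where, in complex notation,
$$
G(x,y)=\frac1{2\pi}\log\frac{|r^2-x\bar y|}{r|x-y|},\qquad \nabla_xG(0,y)=\frac1{2\pi}\Big(\frac{y}{|y|^2}-\frac{y}{r^2}\Big).
$$
Hence
$$
|\nabla v(0)|\le|\nabla h(0)|+\frac1{2\pi}\int_{B_r}\frac{|\Delta v(y)|}{|y|}\,dy. \tag{G}
$$

### The proof

We may assume $u<M$: otherwise replace $M$ by $M+\delta$ and let $\delta\downarrow0$ at the end. Fix $p\in\mathbb R^2$, and put $a=\sqrt\Lambda\,e^M$ and $v(x)=M-u(p+x/a)$. Then
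$$
v>0,\qquad 0\le\Delta v\le e^{-2v}\qquad\text{in }\mathbb R^2.
$$
Inequality (3) at $p$ says that $|\nabla v(0)|\le 13/2$.

**Step 1: touch $v$ from below with a cone.** Since $v$ is positive and continuous, $v(x)+|x|$ attains its minimum over $\mathbb R^2$ at some point $q$. Let $r$ be the minimum value, and put $d(x)=r-|x|$. Then
$$
v\ge d,\qquad v(q)=d(q)>0.
$$
In particular, $q\in B_r$ and
$$
0\le\Delta v\le e^{-2d}. \tag{5}
$$

**Step 2: apply Harnack's inequality at the touching point.** Let $h>0$ be the harmonic function in $B_r$ with $h=v$ on $\partial B_r$. The function $b=\frac14(1-e^{-2d})$ vanishes on $\partial B_r$ and satisfies
$$
b\le\frac d2,\qquad \Delta b=-\Big(1+\frac1{2|x|}\Big)e^{-2d}\le-e^{-2d}.
$$
The formula for $\Delta b$ holds in the sense of distributions: $\nabla b$ is bounded, so there is no point mass at $0$.

By (5), $v+b$ is superharmonic. It equals $h$ on $\partial B_r$, so $h\le v+b$ in $B_r$. Evaluating at $q$ and using (H), we get
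$$
\frac{d(q)}{2r}\,h(0)\le h(q)\le v(q)+b(q)\le\frac32\,d(q).
$$
Thus $h(0)\le3r$, and (H) gives $|\nabla h(0)|\le6$.

**Step 3: integrate.** By (G) and (5),
$$
|\nabla v(0)|\le6+\int_0^re^{-2(r-s)}\,ds\le\frac{13}2 .
$$
Since $p$ was arbitrary, this proves (3). The divergence theorem, which applies to $u\in C^1$ by mollification, now gives
$$
\int_{B_R(p)}Ke^{2u}\,dx=-\int_{\partial B_R(p)}\partial_\nu u\,ds\le 2\pi R\cdot\frac{13}{2}\,a .
$$
This is (4). $\qquad\blacksquare$

## 3. Other nonlinearities and dimensions

It is remarked in [4] that the method there also handles equations such as $\Delta u=-\chi_{\{u\ge0\}}$. Ours does too, in every dimension $n\ge 2$, because it needs only that $e^{-2t}$ is nonincreasing and integrable on $(0,\infty)$.

**Theorem 2.** *Let $n\ge2$, and let $f:(0,\infty)\to[0,\infty)$ be nonincreasing with $0<I:=\int_0^\infty f<\infty$. Suppose that $v\in C^1(\mathbb R^n)$ is positive and that $0\le\Delta v\le f(v)$ in the sense of distributions. Then, with $C_n=3n\,2^{n-2}+\frac12$,*
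$$
|\nabla v|\le C_n\sqrt{2I},\qquad \int_{B_R(p)}\Delta v\,dx\le C_n\sqrt{2I}\,|S^{n-1}|\,R^{n-1}
$$
*for all $p\in\mathbb R^n$ and $R>0$.*

*Proof.* The second inequality follows from the first by the divergence theorem. Replacing $v$ by $v(p+x/\sqrt{2I})$ and $f$ by $f/(2I)$, we may assume $I=\frac12$, and it suffices to show that $|\nabla v(0)|\le C_n$.

Define $q,r,d,h$ as in Section 2, so that $0\le\Delta v\le f(d)$ in $B_r$. Put
$$
b=\phi(d),\qquad \phi(t)=\int_0^t\!\int_s^\infty f(\tau)\,d\tau\,ds .
$$
Then $0\le\phi'\le\frac12$ and $\phi''=-f$ almost everywhere. Hence $b=0$ on $\partial B_r$, and in $B_r$ we have
$$
b\le \frac d2,\qquad \Delta b=-f(d)-\frac{n-1}{|x|}\,\phi'(d)\le-f(d).
$$
As before, $h\le v+b$, so $h(q)\le\frac32d(q)$. Harnack's inequality in a ball of $\mathbb R^n$ gives
$$
h(q)\ge\frac{r^{n-2}(r-|q|)}{(r+|q|)^{n-1}}\,h(0)\ge\frac{d(q)}{2^{n-1}r}\,h(0),\qquad |\nabla h(0)|\le\frac nr\,h(0).
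$$
Therefore $|\nabla h(0)|\le3n\,2^{n-2}$.

The Green function of the ball satisfies $\nabla_xG(0,y)=|S^{n-1}|^{-1}\big(|y|^{-n}-r^{-n}\big)y$. Consequently,
$$
|\nabla v(0)|\le|\nabla h(0)|+\int_0^rf(r-s)\,ds\le C_n.\qquad\blacksquare
$$

For example, suppose that $\Delta u=-\chi_{\{u\ge0\}}$ in $\mathbb R^n$ and $u<M$, where $M>0$. Taking $v=M-u$ and $f=\chi_{(0,M]}$ gives
$$
|\{u\ge0\}\cap B_R(p)|\le C_n\sqrt{2M}\,|S^{n-1}|\,R^{n-1}.
$$

## 4. Applications

The two whole-plane applications in [4] also become shorter. We do not treat the separate half-plane problem studied there.

### Derivative bounds

Theorem 1.3 of [4] bounds $u$, $\nabla u$ and $D^2u$ on $B_R$ by $O(R^{2-\epsilon})$, $O(R^{1-\epsilon^2/2})$ and $O(R^\alpha\log R)$ respectively, the last when $K$ is uniformly $\alpha$-Hölder. All three bounds improve.

**Corollary 3.** *Under the hypotheses of Theorem 1, $\nabla u$ is bounded and $\|u\|_{L^\infty(B_R)}=O(R)$ as $R\to\infty$. If also $[K]_{C^\alpha(\mathbb R^2)}<\infty$ for some $\alpha\in(0,1)$, then $D^2u$ is bounded on $\mathbb R^2$.*

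*Proof.* The first assertion follows from (3). For the second, note that $e^{2u}$ is bounded and Lipschitz by (3), so $Ke^{2u}$ has finite $C^\alpha(\mathbb R^2)$ norm. Apply the interior Schauder estimate [8, Theorem 4.6] to $u-u(p)$:
$$
|D^2u(p)|\le C_\alpha\Big(\|u-u(p)\|_{L^\infty(B_1(p))}+\|Ke^{2u}\|_{C^\alpha(B_1(p))}\Big).
$$
By (3), the right side is bounded independently of $p$. $\qquad\blacksquare$

### Classification for constant curvature

Here we write $z=x+iy$. As in [4], we follow Hang and Wang [9] in using the holomorphic function $u_{zz}-u_z^2$. It is now bounded, so the winding-number argument of [4] is not needed.

**Corollary 4** (Eremenko–Gui–Li–Xu [7]). *Let $u$ be bounded above and solve $\Delta u+e^{2u}=0$ in $\mathbb C$. After a change $u\mapsto u(Az+z_0)+\log|A|$ with $A,z_0\in\mathbb C$ and $A\ne0$, either*
$$
u=\log\frac2{1+|z|^2},\qquad\text{or}\qquad u=\log\frac{2e^x}{1+t^2+2te^x\cos y+e^{2x}}\quad\text{for some }t\ge0.
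$$

*Proof.* By elliptic regularity, $u$ is smooth. Since $u_{z\bar z}=-e^{2u}/4$, the function $Q=u_{zz}-u_z^2$ satisfies $Q_{\bar z}=0$. It is bounded by Corollary 3, hence constant. The change of variables multiplies $Q$ by $A^2$, so we may assume $Q\in\{0,-\frac14\}$.

The positive function $w=e^{-u}$ satisfies $w_{zz}=-Qw$. Together with the equation for $u$, this gives
$$
w_{xy}=0,\qquad w_{xx}-w_{yy}=-4Qw,\qquad w\Delta w-|\nabla w|^2=1. \tag{6}
$$
In particular, $w=X(x)+Y(y)$.

If $Q=0$, then $X''=Y''$ is a constant $2c$. The last equation in (6) forces $c>0$ and $w=c|z-z_1|^2+\frac1{4c}$ for some $z_1$. A translation and a dilation give $w=\frac12(1+|z|^2)$.

If $Q=-\frac14$, then $X''-X=Y''+Y$ is constant, so
$$
w=c_1e^x+c_2e^{-x}+t\cos(y-y_0)\qquad\text{with }t\ge0 .
$$
The last equation in (6) becomes $4c_1c_2=1+t^2$. Since $w>0$, both $c_1$ and $c_2$ are positive. After a translation, $c_1=\frac12$ and $y_0=0$, which gives the second formula. $\qquad\blacksquare$
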